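\documentclass{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newenvironment{pf}{\par\noindent{\em Proof.} }{\hfill$\square$\par\medskip}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\d{{\rm d}}
\def\bA{{\bf A}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}

\begin{document}

\title{Optimality of Chebyshev solvers in the maximum norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A spectral solver is called optimal when its maximum error behaves like that of the interpolant of the exact solution. This paper proves a sharp form of this property for Chebyshev collocation, in any dimension and with variable lower order coefficients. The resolvent of the collocation matrix is first bounded in the maximum norm, uniformly in the degree and with no logarithmic loss. It is then shown that the ratio of the two errors tends to one when the best approximation errors of the solution decay regularly, at an exponential or stretched exponential rate. For every analytic, non-polynomial solution this holds along a subsequence of degrees. An entire solution for which the ratio is unbounded shows that some restriction is needed. The one dimensional Tau and Galerkin methods are also treated.
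\end{abstract}
\maketitle

\section{Introduction}

The natural benchmark for a spectral solver of degree $N$ is the interpolant $I_Nu$ of the exact solution. In his introduction to the subject, Grandcl\'ement \cite{G} calls a solver {\em optimal} if the maximum of $|u-u_N|$, where $u_N$ is the numerical solution, has the same behavior as the maximum of $|u-I_Nu|$ for large $N$. He observes numerically that the Tau, collocation and Galerkin methods have this property for one ordinary differential equation (see also \cite{GN}). The standard convergence theory does not settle the question. It is written in weighted Sobolev norms, and converting it to the maximum norm costs powers of $N$.

Here we consider Chebyshev collocation for the Dirichlet problem associated with
\be\label{L}
L=-\Delta+\sum_{i=1}^d b_i\partial_i+c \qquad {\rm on}\quad \Omega=(-1,1)^d,
\ee
where $d$ is arbitrary and $b_i$, $c$ are smooth functions. The problem is only assumed to have a unique solution. The main result, Theorem \ref{t:opt}, is an error bound valid for all sufficiently regular $u$. It implies that
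\be\label{ratio}
\frac{\max|u-u_N|}{\max|u-I_Nu|}=1+O\!\left(\frac{(\log N)^{d+2}}{N^\alpha}\right)
\ee
whenever the best approximation error of $u$ at degree $n$ behaves like $\exp(-\beta n^\alpha)$, up to powers of $n$, with $\beta>0$ and $0<\alpha\le1$. The leading constant is exactly one: asymptotically, solving the equation is as accurate as interpolating its solution.

The first part of the article collects the facts about polynomials that are needed. The second part is devoted to the one dimensional collocation matrix. We prove that its resolvent and its heat semigroup are bounded in the maximum norm, independently of $N$. This estimate is what gives access to all dimensions.

The last part deals with the solvers. After the optimality theorem, two test problems are worked out: the one of \cite{G}, and a counterexample showing that (\ref{ratio}) cannot hold for every analytic solution and every $N$. We then treat the Tau and Galerkin methods and compare the results with earlier ones.

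Throughout, $X\lesssim Y$ means $X\le CY$. The constant may depend on $d$ and on the coefficients of the equation but, unless otherwise stated, on nothing else.

\section{Foundations}

\subsection{Collocation points and norms}

On $[-1,1]$ we write $x=\cos\theta$, $y=1-x^2$ and $w=y^{-1/2}$. A prime denotes $\d/\d x$ and a subscript $\theta$ denotes $\d/\d\theta$, so that $yq''=q_{\theta\theta}+xq'$. For $N\geq2$, the collocation points are $x_j=\cos\theta_j$, with $\theta_j=j\pi/N$ and $0\le j\le N$. The interior ones are the zeros of the Chebyshev polynomial of the second kind $U=U_{N-1}=\sin N\theta/\sin\theta$, which satisfies
\be\label{U}
|U|\le N,\qquad yU'=xU-NT_N,\qquad yU''+N^2U=3xU'+U .
\ee

Let $V$ be the space of complex polynomials of $\PP_N$ that vanish at $\pm1$. We identify an element of $V$ with its values at the interior points. The {\em collocation matrix} $A:V\to V$ is defined by $(Ap)(x_j)=-p''(x_j)$ for $0<j<N$.

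The maximum norm on the whole domain is $\|\cdot\|_\infty$, and the maximum over the interior collocation points is $\|\cdot\|_G$. We also use the scalar products
\be
(f,g)_w=\int_{-1}^1f\bar g\,w\,\d x=\int_0^\pi f\bar g\,\d\theta,\qquad
(f,g)_N=\frac\pi N\sum_{j=1}^{N-1}f(x_j)\overline{g(x_j)},
\ee
and the corresponding norms. The Gauss-Lobatto quadrature is exact on $\PP_{2N-1}$. Hence $(f,v)_N=(f,v)_w$ for $f\in\PP_{N-1}$ and $v\in V$. It overestimates the norm of $T_N$, so that $\|v\|_w\le\|v\|_N\le\sqrt\pi\|v\|_G$ on $V$.

\subsection{Polynomial inequalities}

The following results are classical \cite{Zyg,DL,DS}.
\begin{itemize}
\item Bernstein and Szeg\H{o}: if $f$ is a trigonometric polynomial of degree at most $n$ and $\tilde f$ is its conjugate, then $|f_\theta|$ and $|\tilde f_\theta|$ are at most $n\|f\|_\infty$.
\item Markov: if $q\in\PP_n$, then $|q'|\le n^2\|q\|_\infty$. Together with the previous item, this gives $y|q''|\le2n^2\|q\|_\infty$.
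\item Duffin and Schaeffer: if $F\in\PP_N$ and $|F(x_j)|\le1$ for $0\le j\le N$, then $|F'|\le N^2$ and $|F''|\le N^4/3$ on $[-1,1]$. In particular $\|A\|_G\le N^4/3$.
\item Jackson: a function $b\in{\mathcal C}^2[-1,1]$ lies within $Cn^{-2}\|b\|_{{\mathcal C}^2}$ of $\PP_n$ in the maximum norm.
\end{itemize}
The Lebesgue constant of the points $x_j$ is $O(\log N)$. This logarithm is absent from the following combination.

\begin{lemma}\label{l:F}
If $F\in\PP_N$ and $|F(x_j)|\le1$ for $0\le j\le N$, then $\|yF''+N^2F\|_\infty\lesssim N^2$.
\end{lemma}
\begin{pf}
Since $|xF'|\le N^2$, it is enough to bound $F_{\theta\theta}+N^2F$. Trigonometric interpolation at the $2N$ points $j\pi/N$ gives
\[
F_{\theta\theta}+N^2F=N^2\sum_{j=0}^{2N-1}F(\cos\theta_j)\,k_N(\theta-\theta_j),\qquad
k_N(t)=\frac1{2N}\sum_{|l|\le N}\Big(1-\frac{l^2}{N^2}\Big)e^{ilt}.
\]
The moduli of the second differences of the sequence $\max(0,1-l^2/N^2)$ add up to at most $8/N$. Two summations by parts give $|k_N(t)|\le\min\{1,(N\sin(t/2))^{-2}\}$. The sum of the $|k_N(\theta-\theta_j)|$ is therefore bounded.
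\end{pf}

\subsection{The weighted energy}

The estimates of this section belong to the standard theory \cite{CQ,CHQZ,BM}. Short proofs are included because we need them for complex parameters.

\begin{lemma}\label{l:w}
Let $q$ and $v$ be smooth on $[-1,1]$, with $v(\pm1)=0$. Then
\be\label{w1}
|(q',v)_w|\le\|q\|_w\|v'\|_w,\qquad \|v/y\|_w\le\|v'\|_w,\qquad \|(I_Nv)'\|_w\lesssim\|v'\|_w .
\ee
If moreover $v\in V$, then
\be\label{w2}
\|v'\|_w\le3N\|v/\sqrt y\|_N,\qquad {\rm Re}\,(Av,v)_N\ge\tfrac14\|v'\|_w^2,\qquad
|{\rm Im}\,(Av,v)_N|\le\tfrac1{\sqrt2}\,{\rm Re}\,(Av,v)_N .
\ee
\end{lemma}
\begin{pf}
The function $\psi=v(\cos\theta)/\sin\theta$ is smooth, odd and periodic, and $v'=-(\psi_\theta+\psi\cot\theta)$. Let $X$ and $Y=\|v/y\|_w$ be the norms of $\psi_\theta$ and $\psi/\sin\theta$ in $L^2(0,\pi)$. An integration by parts gives $2\,{\rm Re}\int_0^\pi\psi\bar\psi_\theta\cot\theta\,\d\theta=Y^2$. It follows that $Y\le2X$ and
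\[
X^2+Y^2\le\|v'\|_w^2\le X^2+2Y^2\le9X^2 .
\]
Another integration by parts gives $(q',v)_w=\int_0^\pi q\,\bar\psi_\theta\,\d\theta$. This proves the first two bounds in (\ref{w1}).

Write $\psi=\sum_{k\geq1} c_k\sin k\theta$ and set $c_{-k}=-c_k$. The function $I_Nv/\sin\theta$ is the sine interpolant of $\psi$. Its coefficients are $\sum_{l\in{\mathbb Z}}c_{k+2Nl}$, for $0<k<N$. By the Cauchy-Schwarz inequality,
\[
k^2\Big|\sum_lc_{k+2Nl}\Big|^2\lesssim\sum_l(k+2Nl)^2|c_{k+2Nl}|^2 .
\]
Summing over $k$ proves the third bound.

If $v\in V$, then $\psi$ is a sine polynomial of degree less than $N$, so $X\le N\|\psi\|_{L^2}=N\|v/\sqrt y\|_N$. Finally $(Av,v)_N=-(v'',v)_w=\int_0^\pi(\psi_\theta+\psi\cot\theta)\bar\psi_\theta\,\d\theta$. Its real part is $X^2+Y^2/2$, and its imaginary part has modulus at most $XY$.
\end{pf}

Let us introduce the sector $\Sigma=\{\lambda:|\arg\lambda|\le3\pi/4\}\cup\{0\}$ and the number $\mu=\max(1,|\lambda|^{1/2})$. For a function $h$ on the interior points, let $\|h\|_-$ be the supremum of $|(h,v)_N|/\|v'\|_w$ over nonzero $v\in V$.

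\begin{lemma}\label{l:en}
For $\lambda\in\Sigma$ the matrix $\lambda+A$ is invertible. If $(\lambda+A)p=f+h$, then
\be\label{en}
\mu\|p\|_N+\|p'\|_w\lesssim\mu^{-1}\|f\|_N+\|h\|_- .
\ee
Consequently
\be\label{neg}
\|(\lambda+A)^{-1}h\|_\infty\lesssim\mu^{-1/2}\|h\|_- .
\ee
Moreover, for $p\in V$ and smooth $b$,
\be\label{negs}
\|Ap\|_-\le\|p'\|_w,\qquad \|h/y\|_-\lesssim\|h\|_G,\qquad \|bp'\|_-\lesssim\|b\|_{{\mathcal C}^1}\|p\|_G .
\ee
\end{lemma}
\begin{pf}
By (\ref{w2}), the argument of $(Ap,p)_N$ has modulus at most $\arctan(1/\sqrt2)<\pi/4$. Its angle with $\lambda$ thus stays away from $\pi$. Since $\|p\|_N\lesssim\|p\|_\infty\lesssim\|p'\|_w$, we get
\[
\mu^2\|p\|_N^2+\|p'\|_w^2\lesssim|((\lambda+A)p,p)_N|\le\|f\|_N\|p\|_N+\|h\|_-\|p'\|_w .
\]
This gives invertibility and (\ref{en}). The bound (\ref{neg}) follows from $\|p\|_\infty^2\le2\|p\|_w\|p'\|_w$.

For (\ref{negs}), take $v\in V$ and apply (\ref{w1}) three times. First, $(Ap,v)_N=-(p'',v)_w$. Next, $v/y\in\PP_{N-2}$, so that $\|v/y\|_N\le\|v/y\|_w$. Lastly, $(bp',v)_N=(p',I_N(\bar bv))_w$, and $\|(\bar bv)'\|_w\lesssim\|b\|_{{\mathcal C}^1}\|v'\|_w$.
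\end{pf}

\section{The collocation matrix}

\subsection{Stability in the maximum norm}

\begin{theorem}\label{t:res}
There are absolute constants $C$ and $\gamma>0$ such that, for all $N\ge2$, $\lambda\in\Sigma$ and $t>0$,
\be\label{res}
\|(\lambda+A)^{-1}\|_G\le\frac C{1+|\lambda|},\qquad \|e^{-tA}\|_G\le Ce^{-\gamma t}.
\ee
\end{theorem}

The proof occupies the rest of this section. If $|\lambda|\ge N^4$, the resolvent bound follows from $\|A\|_G\le N^4/3$ and a Neumann series. So let us assume that $\mu\le N^2$.

Take $F\in V$ with $\|F\|_G\le1$, and let $p=(\lambda+A)^{-1}F$. The polynomial $\lambda p-p''-F$ has degree at most $N$ and vanishes at the interior points. As in the work of Lanczos \cite{Lan}, $p$ is then the exact solution of a perturbed equation:
\be\label{tau}
\lambda p-p''=F+\tau,\qquad \tau=(\tau_0+\tau_1x)\,U .
\ee
We first estimate the size $\delta=(|\tau_0|^2+|\tau_1|^2)^{1/2}$ of the perturbation, and then solve (\ref{tau}) approximately.

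\subsection{The size of the residual}

We claim that
\be\label{delta}
\delta\lesssim N/\mu .
\ee
Set $s=\min(1,N/\mu)$, so that $1/N\le s\le1$. The first step is the bound
\be\label{K}
\|\lambda p-F\|_N+\mu\|p'\|_w\lesssim\sqrt s .
\ee
For $\mu\le N$, this is (\ref{en}). For $\mu>N$ one has $|\lambda|=\mu^2$ and $N=\mu s$. Let $\Phi\in V$ be equal to $F$ at the points where $\sin\theta_j\ge s$, and to zero at the others. Since $\sin\theta_j\ge2\min(j,N-j)/N$, we have $\|F-\Phi\|_N^2\lesssim s$ and $\|\Phi/\sqrt y\|_N^2\lesssim1/s$. By (\ref{w2}),
\[
\|\Phi'\|_w\lesssim N/\sqrt s=\mu\sqrt s .
\]
The polynomial $q=p-\Phi/\lambda$ satisfies $(\lambda+A)q=(F-\Phi)-A\Phi/\lambda$. Equations (\ref{en}) and (\ref{negs}) give $\mu\|q\|_N+\|q'\|_w\lesssim\sqrt s/\mu$. Since $\lambda p-F=\lambda q-(F-\Phi)$ and $p'=q'+\Phi'/\lambda$, this proves (\ref{K}).

Suppose now that $\delta\neq0$, and consider the test function
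\[
v=\delta^{-1}(\tau_0+\tau_1x)\,yU\,\varphi,\qquad \varphi=\frac1{s^2+y}.
\]
From (\ref{U}) one finds $|yU|\le\min(\sqrt y,Ny)$ and $|(yU)'|\le2N$. Also $|\varphi'|\le2\varphi^2$. Hence $|v|^2\lesssim\varphi$ and $|v'|\lesssim N\varphi$, so that
\[
\|v\|_w\lesssim s^{-1/2},\qquad \|v'\|_w\lesssim Ns^{-3/2}.
\]
On the other hand,
\[
(\tau,v)_w=\frac1\delta\int_0^\pi|\tau_0+\tau_1\cos\theta|^2\frac{\sin^2N\theta}{s^2+\sin^2\theta}\,\d\theta
\ge\frac{\delta\cos^21}{2s^2}\int_0^s\sin^2N\theta\,\d\theta\gtrsim\frac\delta s .
\]
Here the cross term vanishes by the symmetry $\theta\to\pi-\theta$, and the last step uses $Ns\ge1$. We now insert $\tau=(\lambda p-F)-p''$ and apply (\ref{w1}) and (\ref{K}):
\[
\frac\delta s\lesssim\|\lambda p-F\|_w\|v\|_w+\|p'\|_w\|v'\|_w\lesssim1+\frac N{\mu s}.
\]
Since $s\le N/\mu$, this is (\ref{delta}).

\subsection{An approximate solution}

We need one property of the continuous problem.

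\begin{lemma}\label{l:green}
Let $\lambda\in\Sigma$ and $q\in{\mathcal C}^2[-1,1]$, with $q(\pm1)=0$. If $|\lambda q-q''|\le M_1+M_2/y$, then $\|q\|_\infty\lesssim M_1/\mu^2+M_2/\mu$.
\end{lemma}
\begin{pf}
Let $\kappa=\sqrt\lambda$, so that ${\rm Re}\,\kappa\ge|\kappa|\cos(3\pi/8)$. The Green function is
\[
G(x,x')=\frac{\sinh\kappa(1+\min(x,x'))\ \sinh\kappa(1-\max(x,x'))}{\kappa\sinh2\kappa},
\]
with the obvious limit at $\kappa=0$. One has $|\sinh z|\le\min(1,|z|)e^{{\rm Re}\,z}$ for ${\rm Re}\,z\geq0$, and $|\sinh2\kappa|\gtrsim\min(1,|\kappa|)e^{2{\rm Re}\,\kappa}$. Therefore
\[
|G(x,x')|\lesssim\min(1-|x'|,1/\mu)\,e^{-c_0\mu|x-x'|}
\]
for an absolute constant $c_0>0$. Integration in $x'$ gives the result.
\end{pf}

On a polynomial that oscillates like $T_N$, the operator $-\d^2/\d x^2$ acts roughly as multiplication by $N^2/y$. This suggests comparing $p$ with $\nu g$, where
\[
g=F+\tau,\qquad \nu=\frac yD,\qquad D=\lambda y+N^2 .
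\]
For $\lambda\in\Sigma$ one has $|D|\gtrsim|\lambda|y+N^2$. Since $\nu'=-2xN^2/D^2$ and $\nu''=-2N^2/D^2-8\lambda x^2N^2/D^3$, it follows that
\be\label{nu}
|\nu|\lesssim\mu^{-2},\qquad |\nu'|+y|\nu''|\lesssim N^{-2}.
\ee
The difference $q=p-\nu g$ vanishes at $\pm1$. Using (\ref{tau}) and $\lambda\nu=1-N^2/D$, one finds the exact identity
\be
\lambda q-q''={\mathcal R}g,\qquad {\mathcal R}g=\frac{yg''+N^2g}D+2\nu'g'+\nu''g .
\ee
The two parts of $g$ are estimated separately.
\begin{itemize}
\item The Duffin-Schaeffer inequality gives $|F'|\le N^2$, and hence $|F|\le N^2y$ because $F(\pm1)=0$. With Lemma \ref{l:F} and (\ref{nu}), this gives $|{\mathcal R}F|\lesssim1$.
\item By (\ref{U}), $y\tau''+N^2\tau=(\tau_0+\tau_1x)(3xU'+U)+2\tau_1yU'$ and $|U'|\le2N/y$. So $|y\tau''+N^2\tau|$, $|\tau'|$ and $|\tau|/y$ are all $\lesssim\delta N/y$. By (\ref{nu}) and (\ref{delta}), $|{\mathcal R}\tau|\lesssim\delta/(Ny)\lesssim1/(\mu y)$.
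\end{itemize}
Lemma \ref{l:green} yields $\|q\|_\infty\lesssim\mu^{-2}$. At the interior points $\tau=0$, so that $|\nu g|=|\nu F|\lesssim\mu^{-2}$ there. Thus $\|p\|_G\lesssim\mu^{-2}$, which is the first half of (\ref{res}).

\subsection{The heat semigroup}

Choose an absolute $\gamma>0$ such that $\gamma\|(\lambda+A)^{-1}\|_G\le1/2$ on $\Sigma$. One has
\[
(\lambda-\gamma+A)^{-1}=[1-\gamma(\lambda+A)^{-1}]^{-1}(\lambda+A)^{-1}.
\]
So the resolvent bound, and (\ref{neg}) with $\|\cdot\|_G$ on its left-hand side, remain true for $A-\gamma$. Now
\[
e^{-tA}=\frac{e^{-\gamma t}}{2\pi i}\int_\Gamma e^{\lambda t}(\lambda-\gamma+A)^{-1}\d\lambda ,
\]
where $\Gamma\subset\Sigma$ consists of the rays $\arg\lambda=\pm3\pi/4$, $|\lambda|\ge1/t$, joined by an arc of radius $1/t$. Estimating this integral gives the second half of (\ref{res}), and Theorem \ref{t:res} is proved.

The same formula and its time derivative, together with $\|A\|_G\le N^4/3$, also give
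\be\label{sg}
\|Ae^{-tA}\|_G\lesssim\min(N^4,t^{-1})\,e^{-\gamma t},\qquad
\|e^{-tA}h\|_G\lesssim t^{-3/4}e^{-\gamma t}\|h\|_- .
\ee
By (\ref{w2}), it follows that $\|(e^{-tA}f)'\|_w^2\lesssim t^{-1}\|f\|_G^2$. The polynomial $e^{-tA}f$ therefore satisfies
\be\label{hold}
|(e^{-tA}f)(x)-(e^{-tA}f)(x')|\lesssim t^{-1/2}|x-x'|^{1/2}\|f\|_G .
\ee

\section{Differential equation solvers}

\subsection{The collocation method}

Let $L$ be the operator (\ref{L}), with $b_i,c\in{\mathcal C}^\infty(\overline\Omega)$. We make one assumption:
\begin{center}
(H)\quad {\em the only $v\in{\mathcal C}(\overline\Omega)\cap{\mathcal C}^2(\Omega)$ with $Lv=0$ in $\Omega$ and $v=0$ on $\partial\Omega$ is $v=0$.}
\end{center}
No sign condition is imposed. For $d=1$, a smooth nonvanishing leading coefficient can be allowed, since dividing by it does not change the collocation equations.

Let $\QQ_n$ be the space of polynomials of degree at most $n$ in each variable, and let $I_N$ be the interpolation in $\QQ_N$ on the tensor product grid. Given the exact solution $u$ and the source $S=Lu$, the collocation solution $u_N\in\QQ_N$ satisfies $Lu_N=S$ at the interior grid points and $u_N=u$ at the boundary ones.

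We denote by $A_i$ the matrix $A$ acting along the grid lines of direction $i$, and by $y_i$ the function $y$ of the $i$-th coordinate. On $V^{\otimes d}$, the collocation matrix of $L$ is
\[
L_N=\bA+B,\qquad \bA=\sum_iA_i ,
\]
where $Bv$ is the restriction of $\sum_i b_i\partial_iv+cv$ to the interior points. The $A_i$ commute, so $e^{-t\bA}=\prod_ie^{-tA_i}$ and $\|e^{-t\bA}\|_G\le C^de^{-d\gamma t}$. The semi-discrete heat equation is thus stable in the maximum norm in every dimension.

\begin{proposition}\label{p:stab}
There is an $N_0\geq16$ such that $L_N$ is invertible for $N\ge N_0$, and such that $L_Nv=\sum_i(A_ir_i+h_i/y_i)$ implies
\be\label{stab}
\|v\|_G\lesssim\sum_i\big(\log N\,\|r_i\|_G+\|h_i\|_G\big).
\ee
For $L=-\Delta+\sigma$ with a constant $\sigma\ge0$, one can take $N_0=16$ and a constant depending only on $d$.
\end{proposition}
\begin{pf}
We apply (\ref{sg}) and (\ref{negs}) on each grid line of direction $i$, and (\ref{res}) in the other directions. Writing $cv=(y_1cv)/y_1$, we obtain
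\be\label{sgd}
\|e^{-t\bA}(h/y_i)\|_G\lesssim t^{-3/4}e^{-\gamma t}\|h\|_G,\qquad
\|e^{-t\bA}Bv\|_G\lesssim t^{-3/4}e^{-\gamma t}\|v\|_G,
\ee
and $\|e^{-t\bA}A_i\|_G\lesssim\min(N^4,t^{-1})e^{-\gamma t}$. Since $(\sigma+\bA)^{-1}=\int_0^\infty e^{-\sigma t}e^{-t\bA}\d t$, this proves the statement for $-\Delta+\sigma$. It also shows that ${\mathcal K}=\bA^{-1}B$ is uniformly bounded. As $L_N=\bA(1+{\mathcal K})$, it remains to prove that, for large $N$,
\be\label{fred}
\|v\|_G\lesssim\|v+{\mathcal K}v\|_G .
\ee

We use a compactness argument in the manner of \cite{Ans}. If (\ref{fred}) fails, there is a sequence $v_N\in V^{\otimes d}$, with $N\to\infty$, such that $\|v_N\|_G=1$ while $g_N=v_N+{\mathcal K}v_N$ satisfies $\|g_N\|_G\to0$. For any $\epsilon>0$,
\[
v_N=g_N-\int_0^\epsilon e^{-t\bA}Bv_N\,\d t-e^{-\epsilon\bA}{\mathcal K}v_N .
\]
By (\ref{sgd}), the integral is $O(\epsilon^{1/4})$ on the grid. Consider the last term. By (\ref{hold}), the linear form $f\mapsto(e^{-\epsilon A}f)(x)$ is bounded and H\"older continuous in $x$, in the norm dual to $\|\cdot\|_G$ and uniformly in $N$. These properties pass to tensor products. For fixed $\epsilon$, the polynomials $e^{-\epsilon\bA}{\mathcal K}v_N$ are therefore bounded and equicontinuous on $\overline\Omega$, and they vanish on $\partial\Omega$.

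By the Arzel\`a-Ascoli theorem and a diagonal extraction, $-e^{-\epsilon\bA}{\mathcal K}v_N$ converges uniformly to some $v^\epsilon$ for each $\epsilon=1,1/2,1/3,\dots$, and $\limsup\|v_N-v^\epsilon\|_G\lesssim\epsilon^{1/4}$. Since the grids become dense, the $v^\epsilon$ form a Cauchy sequence in ${\mathcal C}(\overline\Omega)$. Their limit $v$ vanishes on $\partial\Omega$ and satisfies $\|v_N-v\|_G\to0$. In particular $\|v\|_\infty=1$.

It remains to identify $v$. At the interior points,
\[
-\Delta(v_N-g_N)+\sum_ib_i\partial_iv_N+cv_N=0 .
\]
Take $\phi\in{\mathcal C}^\infty_c(\Omega)$, multiply this equation by $\phi\prod_i\sqrt{y_i}$, and apply the tensor Gauss-Lobatto rule. Each term is the product of an element of $\QQ_N$, of size $O(N^5)$, with a fixed smooth function. The latter is approximated by $\QQ_{N-1}$ faster than any power of $N$, so the quadrature errors tend to zero. We may thus replace the sums by integrals, integrate by parts, and return to sums by the same argument. The resulting Riemann sums converge and give
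\[
\int_\Omega v\,\Big(-\Delta\phi-\sum_i\partial_i(b_i\phi)+c\phi\Big)=0 .
\]
By interior elliptic regularity, $v$ is smooth in $\Omega$ and $Lv=0$. This contradicts (H).
\end{pf}

\subsection{Oscillating sources}

The derivatives of an interpolation error are large at the collocation points, but they alternate in sign from one point to the next. The next two lemmas, which are one dimensional, measure the resulting cancellation.

\begin{lemma}\label{l:osc}
Let $n\le N/4$ and $\eta\in\PP_n$. The element $r\in V$ such that $y\,Ar=(-1)^j\eta$ at the interior points $x_j$ satisfies $\|r\|_G\le8N^{-2}\|\eta\|_\infty$. If $n\le3$, then also $\|r\|_\infty\lesssim N^{-2}\|\eta\|_\infty$.
\end{lemma}
\begin{pf}
Define two operators on $\PP_n$ by $\Lambda T_l=lT_l$ and $MT_l=xU_{l-1}$, with $U_{-1}=0$. In terms of the conjugate function, $\Lambda\rho=\tilde\rho_\theta$ and $M\rho=\tilde\rho\cot\theta$. Since $\tilde\rho$ vanishes at $0$ and $\pi$, Szeg\H{o}'s inequality gives $\|\Lambda\|_\infty\le n$ and $\|M\|_\infty\le\pi n/2$.

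To $\rho=\sum_l\rho_lT_l\in\PP_n$ we associate $Z=\sum_l\rho_lT_{N-l}$. Then $Z(x_j)=(-1)^j\rho(x_j)$ for $0\le j\le N$. At the interior points, the equation $yT_k''=xT_k'-k^2T_k$ gives
\[
-yT_{N-l}''=(-1)^j\big[(N-l)^2T_l+(N-l)xU_{l-1}\big],
\]
and hence
\[
-yZ''=(-1)^j\,(N-\Lambda+M)(N-\Lambda)\rho .
\]
As $(1+\pi/2)/4<2/3$, both factors are invertible, with inverses of norm at most $3/N$ and $4/(3N)$. We can therefore choose $\rho$ so that the right-hand side is $(-1)^j\eta$, with $\|\rho\|_\infty\le4N^{-2}\|\eta\|_\infty$. Then $r$ is $Z$ minus its linear interpolant at $\pm1$, so $\|r\|_G\le2\|\rho\|_\infty$. If $n\le3$, then $Z$ has at most four terms and $\|Z\|_\infty\lesssim\|\rho\|_\infty$.
\end{pf}

\begin{lemma}\label{l:cons}
Let $1\le m\le N/16$, and let $e\in\PP_{N+m}$ vanish at $x_0,\dots,x_N$. Then, at the interior points,
\[
-e''+be'=Ar+h/y\qquad{\rm with}\qquad \|r\|_G+\|h\|_G\lesssim\frac mN\|e\|_\infty ,
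\]
where the constant depends only on a bound for $\|b\|_{{\mathcal C}^2}$.
\end{lemma}
\begin{pf}
The polynomial $e$ is divisible by $yU$. So $e=\psi(\theta)\sin N\theta$, where $\psi$ is a sine polynomial of degree at most $m$. Every $\theta$ is within $\pi/(2N)$ of a point where $|e|=|\psi|$. Bernstein's inequality then gives $\|\psi\|_\infty\le2\|e\|_\infty$. At the interior points,
\[
y(-e''+be')=(-1)^jN\big(-2\psi_\theta+\psi\cot\theta-b\,\psi\sin\theta\big).
\]
The functions $\psi_\theta$, $\psi\cot\theta$ and $\psi\sin\theta$ are polynomials in $x$ of degree at most $m+1$, and they are $\lesssim m\|e\|_\infty$. By Jackson's theorem, $b$ can be replaced by a polynomial of degree at most $N/8$, at the cost of a remainder $h$ with $\|h\|_G\lesssim N^{-1}\|e\|_\infty$. What is left is $(-1)^j\eta$, where $\eta$ has degree at most $N/4$ and $\|\eta\|_\infty\lesssim Nm\|e\|_\infty$. Lemma \ref{l:osc} concludes the proof.
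\end{pf}

\subsection{The collocation method is optimal}

Let $E_n(u)$ be the distance from $u\in{\mathcal C}(\overline\Omega)$ to $\QQ_n$ in the maximum norm. The part of $u$ lying beyond degree $n$ is measured by
\be
R_n(u)=\sum_{k\ge0}(2^kn)^2E_{2^kn}(u).
\ee
We assume that $R_1(u)<\infty$. Then all the $R_n(u)$ are finite, and Bernstein's inequality shows that $u\in{\mathcal C}^2(\Omega)$.

\begin{theorem}\label{t:opt}
Assume (H). For all $N\ge N_0$ and all integers $0\le m\le N/16$,
\be\label{main}
\|u-u_N\|_G\lesssim\frac{m\log N}N\,\|u-I_Nu\|_\infty+R_{N+m}(u).
\ee
The norm $\|u_N-I_Nu\|_\infty$ obeys the same bound multiplied by $(\log N)^d$. For $L=-\Delta+\sigma$, the constants do not depend on $\sigma\ge0$.
\end{theorem}
\begin{pf}
The polynomial $v=u_N-I_Nu$ belongs to $V^{\otimes d}$, and $L_Nv=L(u-I_Nu)$ at the interior points. Let $n=N+m$, and let $p_k$ be a best approximation of $u$ in $\QQ_{2^kn}$. We split
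\[
u-I_Nu=e+(g-I_Ng),\qquad e=p_0-I_Np_0,\qquad g=u-p_0=\sum_{k\geq0}(p_{k+1}-p_k).
\]
Both $e$ and $g-I_Ng$ vanish on the grid, so the coefficient $c$ does not contribute to $L(u-I_Nu)$ there.

The Bernstein and Markov inequalities, applied to each term of the series, give $|\partial_ig|+y_i|\partial_i^2g|\lesssim R_n$. On a grid line, $I_Ng$ is a polynomial of degree at most $N$ that is bounded by $E_n$ at the collocation points. The Duffin-Schaeffer inequality and Lemma \ref{l:F} give, at these points,
\[
|\partial_iI_Ng|+y_i|\partial_i^2I_Ng|\lesssim N^2E_n\le R_n .
\]
Hence $L(g-I_Ng)=\sum_ih_i/y_i$ on the interior grid, with $\|h_i\|_G\lesssim R_n$.

If $m=0$, then $e=0$. Otherwise Lemma \ref{l:cons} applies to $e$ on every grid line. It gives $Le=\sum_i(A_ir_i+h_i^*/y_i)$ on the interior grid, with $\|r_i\|_G+\|h_i^*\|_G\lesssim(m/N)\|e\|_\infty$. By Proposition \ref{p:stab},
\[
\|v\|_G\lesssim\frac{m\log N}N\|e\|_\infty+R_n .
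\]
Finally $\|e\|_\infty\le\|u-I_Nu\|_\infty+C(\log N)^dE_n$, and $(\log N)^{d+1}E_n\lesssim R_n$. This proves (\ref{main}), since $\|v\|_G=\|u-u_N\|_G$. The Lebesgue constant gives the bound on $\|v\|_\infty$.
\end{pf}

The free parameter $m$ is chosen so as to make the second term of (\ref{main}) negligible. Fix $\alpha\in(0,1]$, $\beta>0$ and $K\geq1$. We say that the degree $N$ is {\em regular} for $u$ if
\be\label{reg}
E_k(u)\le Kk^K\exp\big[-\beta(k^\alpha-N^\alpha)\big]\,E_N(u)\qquad\forall\,k\ge N .
\ee

\begin{corollary}\label{c:opt}
For every sufficiently large regular degree $N$,
\be\label{close}
\|u_N-I_Nu\|_\infty\le C\,\frac{(\log N)^{d+2}}{N^\alpha}\,\|u-I_Nu\|_\infty ,
\ee
where $C$ and the threshold depend only on $L$, $\alpha$, $\beta$ and $K$. In particular:
\begin{itemize}
\item[i)] if $E_n(u)\exp(\beta n^\alpha)$ lies between two powers of $n$ for large $n$, then (\ref{ratio}) holds for all large $N$;
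\item[ii)] if $u$ is analytic on $\overline\Omega$ and is not a polynomial, then (\ref{ratio}) holds, with $\alpha=1$, along an infinite sequence of degrees.
\end{itemize}
\end{corollary}
\begin{pf}
Take $m=\lceil M_0N^{1-\alpha}\log N\rceil$, which is at most $N/16$ for large $N$. Then $(N+m)^\alpha-N^\alpha\ge\frac12\alpha M_0\log N$. By (\ref{reg}), the first term of $R_{N+m}$ is $O(N^{K+2-\alpha\beta M_0/2})E_N$. The sum of the other terms is $E_N$ times a quantity that decays faster than any power of $N$. With $M_0$ large enough, one gets $R_{N+m}\le N^{-1}E_N\le N^{-1}\|u-I_Nu\|_\infty$ for large $N$. Theorem \ref{t:opt} gives (\ref{close}), and the triangle inequality gives (\ref{ratio}).

In case i), all large degrees are regular for a suitable $K$. In case ii), $E_k$ decays exponentially, so $E_ke^{\beta k}$ is positive and tends to zero for some $\beta>0$. For each $n$, this sequence attains its maximum over $k\ge n$ at some $N\geq n$. That degree is regular with $\alpha=K=1$.
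\end{pf}

\subsection{Two test problems}\label{s:test}

The example of \cite{G} corresponds to $L=-\d^2/\d x^2+4\,\d/\d x-4$ and
\[
u=e^x-\frac{\sinh1}{\sinh2}\,e^{2x}+{\rm const}.
\]
The homogeneous solutions are spanned by $e^{2x}$ and $xe^{2x}$, so (H) holds. The Chebyshev coefficients $\hat u_n$ are asymptotic to a nonzero multiple of $1/n!$. Since $|\hat u_{n+1}|/2\le E_n\le\sum_{k>n}|\hat u_k|$, the error $E_n$ is of the exact order $1/(n+1)!$. Theorem \ref{t:opt} with $m=4$ then shows that the ratio in (\ref{ratio}) is $1+O(N^{-1}\log^2N)$.

The second problem shows that the term $R_{N+m}$ is needed.

\begin{proposition}\label{p:sharp}
Let $L=-\d^2/\d x^2$ and $u=\sum_{k\ge1}\epsilon_kT_{2^k}$, with $\epsilon_k>0$ and $\sum_k4^k\epsilon_k<\infty$. For every $N=2^l\ge4$,
\be
\|u-u_N\|_G\ge\tfrac12R_N(u)\qquad{\rm and}\qquad\|u-u_N\|_G\ge\tfrac13N^2\|u-I_Nu\|_\infty .
\ee
\end{proposition}
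\begin{pf}
The terms with $k\le l$ are reproduced by $I_N$. For $k>l$, the degree $2^k$ is a multiple of $2N$. Then $I_NT_{2^k}=1$, and $yT_{2^k}''=-4^k$ at the interior points. So $v=u_N-I_Nu$ satisfies $Av=W/y$, with $W=\sum_{k>l}4^k\epsilon_k$. Taking the scalar product with $y^2\in V$ gives
\[
\frac\pi2W=(Av,y^2)_N=-\int_{-1}^1v\,(y^{3/2})''\,\d x=(v,3-6x^2)_w\le3\pi\|v\|_G .
\]
Thus $\|v\|_G\ge W/6$. On the other hand, $E_{2^j}\le\sum_{k>j}\epsilon_k$ gives $R_N\le W/3$, and $\|u-I_Nu\|_\infty\le2\sum_{k>l}\epsilon_k\le W/(2N^2)$.
\end{pf}

With $\epsilon_k=1/(2^k)!$ the solution is entire, and yet collocation is not optimal. The subsequence in Corollary \ref{c:opt} ii) is therefore unavoidable.

The same family settles the case of finite regularity. If $E_n=O(n^{-a})$ with $a>2$, then (\ref{main}) with $m=0$ gives $\|u-u_N\|_G=O(N^{2-a})$ in every dimension. The choice $\epsilon_k=2^{-ak}$ shows that this rate cannot be improved in general.

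\subsection{The Tau and Galerkin methods}

We now take $d=1$ and constant coefficients, which is the setting of \cite{G}. Both methods look for $u_N^*\in\PP_N$ with the correct boundary values. The residual $\varrho=Lu_N^*-I_NS$ is required to be orthogonal, for the measure $w$, to $\PP_{N-2}$ in the Tau method and to $V$ in the Galerkin method.

\begin{proposition}\label{p:tau}
Assume (H), and suppose that $E_{n+k}(u)\le K\zeta^kE_n(u)$ for all $n,k\geq0$, with $\zeta<1$. For large $N$, both methods have a unique solution, and
\[
C^{-1}\|u-I_Nu\|_\infty\le\|u-u_N^*\|_\infty\le C\|u-I_Nu\|_\infty ,
\]
where $C$ depends only on $L$, $K$ and $\zeta$.
\end{proposition}
\begin{pf}
The constants may depend on $K$ and $\zeta$ in this proof. Let $P=\sum_{n\le N}\hat u_nT_n$ and $g=u-P$. Since $|\hat u_n|\le2E_{n-1}$, both $\|g\|_\infty$ and $\|u-I_Nu\|_\infty$ are $\lesssim E_N$. This gives the lower bound, because $\|u-u_N^*\|_\infty\geq E_N$. By Corollary \ref{c:opt}, the collocation solution also satisfies $\|u-u_N\|_\infty\lesssim E_N$.

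The residual $\varrho$ is a combination of $T_N$ and $T_{N-1}$ for the Tau method, and of $U_N$ and $U_{N-1}$ for the Galerkin method. In both cases $\varrho(x_j)=(-1)^j(a_0+a_1x_j)$ at the interior points. Moreover $|a_0|+|a_1|\le\omega$, where $\omega$ is the sum of the moduli of the last two Chebyshev coefficients of $\varrho$.

The difference $z=u_N^*-u_N\in V$ solves $L_Nz=\varrho$. Lemma \ref{l:osc}, with $\eta=y(a_0+a_1x)$, shows that $z+{\mathcal K}z=r$ with $\|r\|_\infty\lesssim\omega/N^2$. By (\ref{neg}), (\ref{negs}) and (\ref{fred}), $\|{\mathcal K}z\|_\infty\lesssim\|z\|_G\lesssim\|r\|_G$. Therefore
\be\label{z}
\|z\|_\infty\lesssim\omega/N^2 .
\ee

To bound $\omega$, write $\varrho=L(u_N^*-P)-I_NLg$. The second derivative of $u_N^*-P$ has degree at most $N-2$, so the first term contributes $\lesssim N\|u_N^*-P\|_\infty$. For the second term, only the modes $l\ge N-1$ of $Lg$ can be aliased onto $T_{N-1}$ or $T_N$. The coefficient of $T_l$ in $T_n''$ is at most $n(n^2-l^2)$ for $l\le n$, and its coefficient in $T_n'$ is at most $2n$. So the second term contributes
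\[
\lesssim\sum_{n>N}n^2(n-N)^2|\hat u_n|\lesssim N^2E_N .
\]
With (\ref{z}), we obtain $\|u-u_N^*\|_\infty\lesssim E_N+N^{-1}\|u-u_N^*\|_\infty$, which is the upper bound for large $N$. Applied to $u=0$, the same inequality proves uniqueness. Existence follows because the linear systems are square.
\end{pf}

The first problem of Sec. \ref{s:test} satisfies this hypothesis. The optimality observed in \cite{G} is thus proved for all three single domain methods.

\subsection{Discussion}

The stability of Chebyshev methods in weighted Sobolev norms goes back to Canuto and Quarteroni \cite{CQ} and is developed in \cite{CHQZ,BM}. It is the starting point of our proof. For ordinary differential equations, general convergence theorems are due to Krasnosel'skii {\em et al.} \cite{Kra} and to Trogdon \cite{Tro}. They cover equations of any order and rougher coefficients than ours, but they measure the error in norms that involve derivatives. Proposition \ref{p:sharp} shows that quasi-optimality of this kind does not carry over to the maximum norm without a further condition.

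The closest precedent for Corollary \ref{c:opt} is the work of Zhang \cite{Z1,Z2}. He proved supergeometric convergence, and superconvergence at special points, for one dimensional problems whose solutions obey bounds of the type $|u^{(k)}|\le cM^k$. Such solutions are entire. Theorem \ref{t:opt} holds in every dimension, it covers solutions with a finite radius of analyticity as well as non-analytic ones, and it compares $u_N$ with the actual interpolation error of the given solution.

As for stability in the maximum norm, Canuto \cite{Can} studied Chebyshev approximations of model boundary layers, and Li \cite{Li} obtained effective maximum principles for Fourier schemes. Resolvent bounds like (\ref{res}) are known for finite elements of fixed degree \cite{BTW}. Recently, Guo and Li \cite{GL} showed that the Legendre Ritz projection on a square has a $W^{1,\infty}$ norm of order $N^{1/2}$, up to logarithms. Their proof also reduces the problem to one dimensional semigroups and uses a rank two comparison with a continuous operator, though for another method and another norm. To our knowledge, neither the uniform bound (\ref{res}) nor the estimate (\ref{main}) has appeared before.

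\section{Conclusion}

The Chebyshev collocation matrix satisfies, uniformly in $N$, the same kind of maximum norm resolvent estimate as the differential operator it approximates. Combined with the cancellation produced by the alternating signs of the residual, this shows that the collocation solution is much closer to the interpolant than the interpolant is to the exact solution. This is true in any dimension, provided that the best approximation errors decay fast and regularly. Without such a condition a factor $N^2$ can be lost, even for entire solutions.

Several questions remain open. The powers of $\log N$ in (\ref{close}) are not claimed to be the best possible. Solutions with corner singularities, which are common for $d\ge2$, are only covered by the algebraic bound of Sec. \ref{s:test}, and that bound does not exploit the position of the singularity. Finally, we have not treated Neumann conditions, variable principal parts in several dimensions, or the multi-domain solvers of \cite{G}.

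\end{document}
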